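\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}\def\M{\mathbb{M}}\def\dd{\mathrm{d}}
\def\fE{\mathfrak{E}}\def\fS{\mathfrak{S}}\def\fQ{\mathfrak{Q}}
\def\fA{\mathfrak{A}}\def\fB{\mathfrak{B}}\def\fI{\mathfrak{I}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}\def\cZ{\mathcal{Z}}\def\sP{\mathsf{P}}\def\sW{\mathsf{W}}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\lin}{lin}\DeclareMathOperator{\supp}{supp}

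\title{Locally covariant subquotients of Abelian gauge theories\\ over globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abelian gauge fields violate the locality axiom of general local covariance, and no quotient of the full theory restores it. This leaves open whether locality can be reconciled with the Aharonov-Bohm effect by discarding some observables before taking the quotient. We settle the question for Maxwell $k$-forms and for the $U(1)$ Yang-Mills model. Apart from chiral exceptions, a classical subtheory which obeys the time-slice axiom and is non-trivial on Minkowski spacetime contains all curvature observables. Locality then forces an electric flux to vanish exactly when the characteristic numbers of its cycle vanish. Together these facts classify the locally covariant subquotients. In particular, on spacetimes of tame topology the reduced field strength theory is the only one for the four-dimensional vector potential. For $U(1)$-connections in four dimensions exactly one flux parameter survives, as in the Witten effect. We extend the no-go theorem to $C^*$-subtheories which contain one non-chiral Weyl generator.
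\end{abstract}

\section{Introduction}

In the framework of Brunetti, Fredenhagen and Verch \cite{BFV03}, a field theory is a functor which assigns observables to globally hyperbolic spacetimes. Two of its axioms concern us here.
\begin{description}
\item[Locality] Every causal embedding induces an injective map of observables.
\item[Time-slice axiom] This map is bijective if the image of the embedding contains a Cauchy hypersurface.
\end{description}
Dappiaggi and Lang \cite{DL12} found that the Maxwell field violates locality. Sanders, Dappiaggi and Hack \cite{SDH14} traced the violation to Gauss' law: the flux through a cycle is lost when the cycle is filled in. If one keeps only the observables built from the curvature and sets the fluxes to zero, locality holds \cite{BDS14}. For the field strength this gives the \emph{reduced theory} of Fewster and Lang \cite{FL16}. It does not see the Aharonov-Bohm effect.

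If instead one keeps all observables, then no quotient is local. This no-go theorem was proved for $U(1)$-connections in \cite[Theorems 4.13 and 5.3]{BDHS14}. Benini's thesis proves it for that model and for Maxwell $k$-forms, classically and after quantization \cite[Theorems 3.2.21, 3.3.4, 4.3.15 and 4.3.22]{Ben15}. Locality also fails in the models based on differential cohomology \cite{BSS17,BBSS17}.

These results decide the matter for two particular choices of observables. To our knowledge, nothing was known for an arbitrary choice. The known proofs of the no-go theorem use specific flux observables and specific Aharonov-Bohm observables, and a smaller theory might avoid either.

\subsubsection*{Results achieved}

We consider arbitrary subfunctors $\fS$ of the observables which obey the time-slice axiom and are non-trivial on Minkowski spacetime. They need only consist of subgroups, and they need not be closed in any topology. Let $m$ be the spacetime dimension and $k\leq m-2$ the degree of the potential. Electric fluxes are then labelled by homology classes of degree $q=m-k-1$.
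\begin{enumerate}
\item The subtheory $\fS$ contains all curvature observables on all spacetimes. The only exceptions are chiral, occur for $m=2k+2$ with $k$ even, and still contain all fluxes (Theorem \ref{thmRigid}).
\item The fluxes which vanish in every local quotient are exactly those whose Pontryagin numbers, and for $U(1)$-connections also the numbers involving the Chern class, are zero. This yields a classification of all non-chiral local subquotients, on spacetimes of arbitrary topology (Theorem \ref{thmMain}).
\item No local subquotient has an Aharonov-Bohm observable over a Cauchy hypersurface which is the interior of a compact manifold. This can fail for wilder manifolds (Example \ref{exaWild}). If only connected spacetimes are admitted, there is one further exception, which we determine (Example \ref{exaWitten}).
\item The exclusion of Aharonov-Bohm observables persists for every $C^*$-subtheory containing one non-chiral Weyl generator on Minkowski spacetime (Theorem \ref{thmQuantum}).
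\end{enumerate}
The no-go theorems of \cite{Ben15,BDHS14} are the case in which no observable is discarded. The degree $k=m-1$, which has no propagating modes, is treated in Remark \ref{remTop}.

We take from \cite{BDHS14,Ben15} the idea of comparing an embedding which kills a flux with one in which the flux is not central. There are two new ingredients. The first is an exact controllability theorem for the relative Cauchy evolution of \cite{BFV03}. It is proved by a Nash-Moser iteration \cite{Mos66}, a method used for other bilinear control problems by Beauchard \cite{Bea05}. The second is a reduction of the locality axiom to the bordism theory of Thom \cite{Tho54} and of Conner and Floyd \cite{CF64}.

\subsubsection*{Outline}

Section \ref{secPrel} describes the two models. Section \ref{secSub} studies their subtheories. The classification is given in Section \ref{secClass} and quantization is discussed in Section \ref{secQuant}.

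\section{Preliminaries}\label{secPrel}

We fix $m\geq3$ and $k\in\{1,\dots,m-2\}$, and put $n=m-1$ and $q=n-k$. Homology and cohomology have real coefficients unless stated otherwise.

\subsection{Globally hyperbolic spacetimes}

Spacetimes are $m$-dimensional, oriented, time-oriented and globally hyperbolic. Morphisms are causal embeddings. A \emph{Cauchy morphism} is one whose image contains a Cauchy hypersurface, and Cauchy hypersurfaces are smooth and spacelike. We work either with all spacetimes, as in \cite{Ben15}, or with connected ones only, which we call the \emph{connected setting}. All statements apply to both settings unless we say otherwise. We use four standard facts.
\begin{itemize}
\item[(G1)] Every Cauchy hypersurface $\Sigma$ is a leaf of a foliation $M=\R\times\Sigma$ by Cauchy hypersurfaces \cite{BS06}.
\item[(G2)] Any two spacetimes of this form with the same oriented $\Sigma$ are joined by a finite chain of Cauchy morphisms, pointing in either direction. These are inclusions of open subsets of $\R\times\Sigma$, so they induce the identity of $H_*(\Sigma)$. See \cite{FNW81}, \cite[Proposition 2.4]{FV12} and \cite{Mul12}.
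\item[(G3)] Let $\Sigma$ be open in an oriented $n$-manifold $\Sigma'$, and give $\Sigma'$ a complete Riemannian metric. The Cauchy development of $\Sigma$ in the ultrastatic spacetime $\R\times\Sigma'$ is causally embedded and has $\Sigma$ as a Cauchy hypersurface \cite[Lemma A.5.9]{BGP07}.
\item[(G4)] In the connected setting, a morphism whose source has compact Cauchy hypersurfaces is a Cauchy morphism \cite[Proposition 2.3]{FV12}.
\end{itemize}
Principal bundles over $\R\times\Sigma$ are pulled back from $\Sigma$, so (G2) and (G3) lift to bundles. A \emph{diamond} is the Cauchy development of a coordinate ball in a Cauchy hypersurface. Diamonds cover every spacetime. Minkowski spacetime is denoted by $\M$.

Write $(\alpha,\beta)=\int\alpha\wedge*\beta$ and $\Box=\delta\dd+\dd\delta$, and let $G=G^+-G^-$ be the causal propagator of $\Box$. We use the following facts from \cite[Subsection 2.2.3]{Ben15}. The operator $\Box$ is injective on compactly supported forms and surjective on all forms. The operators $G^\pm$ invert it on forms with past, respectively future, compact support, and they commute with $\dd$ and $\delta$. Finally, $G$ is antisymmetric, its kernel on $\Omega_c^*$ is $\Box\Omega_c^*$, and $f^*Gf_*=G$ for causal embeddings $f$.

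\subsection{Observables}

For \emph{Maxwell $k$-forms}, a coclosed $\omega\in\Omega^k_c(M)$ defines the functional $A\mapsto(\omega,A)$ on the solutions of $\delta\dd A=0$. These functionals form a vector space $V(M)$ with presymplectic form $\tau([\omega],[\omega'])=(\omega,G\omega')$. The next lemma is \cite[Proposition 3.2.3]{Ben15} without the hypothesis of finite type.

\begin{lemma}\label{lemVan}
Let $\omega\in\Omega^k_c(M)$ be coclosed. If $\dd G\omega=0$, then $\omega=\delta\theta$ for a unique closed $\theta\in\Omega_c^{k+1}(M)$. The form $\omega$ annihilates all solutions if and only if $\omega\in\delta\dd\Omega^k_c(M)$.
\end{lemma}

\begin{proof}
If $G\dd\omega=0$, then $\dd\omega=\Box\theta$ with $\theta$ compactly supported. Injectivity of $\Box$ gives $\dd\theta=0$, $\delta\theta=\omega$ and uniqueness.

Suppose that $\omega$ annihilates all solutions. Testing on $G\delta w$, $w\in\Omega_c^{k+1}(M)$, gives $\dd G\omega=0$, so $\omega=\delta\theta$. Given a coclosed $\beta\in\Omega^{k+1}(M)$, solve $\Box\gamma=\beta$. Then $\dd\delta\gamma=\beta-\delta\dd\gamma$, so $\delta\gamma$ is a solution and $0=(\omega,\delta\gamma)=(\theta,\beta)$. On any oriented $m$-manifold $H^{m-j}$ is the full dual of $H^j_c$. Hence $\theta\in\dd\Omega^k_c(M)$. The converse is clear.
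\end{proof}

For the \emph{$U(1)$ Yang-Mills model} we have $k=1$, and the objects are principal $U(1)$-bundles $P\to M$. The observables are the gauge invariant affine characters of \cite[Section 4.3]{Ben15}, regarded as functions on on-shell connections. We write their group additively. These connections form an affine space over the solutions of $\delta\dd A=0$. Taking linear parts therefore gives a homomorphism $\lin$ to $V(M)$, whose kernel is the group $U(1)$ of constant characters. The presymplectic form is the pull-back of $\tau$, up to an irrelevant non-zero factor.

To treat both models at once, let $X$ denote an object, that is, a spacetime $M$ or a bundle $P\to M$. Let $\fE(X)$ be its group of observables and $\cZ\subseteq\fE(X)$ the group of constants. For Maxwell $k$-forms we have $\fE=V$, $\cZ=0$ and $\lin=\mathrm{id}$. In both models $\fE$ is a functor obeying the time-slice axiom \cite[Theorems 3.2.11 and 4.3.9]{Ben15}. We write $f_*$ for $\fE(f)$.

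Each $w\in\Omega_c^{k+1}(M)$ defines a \emph{curvature observable} $\cO_w$ with $\lin\cO_w=[\delta w]$. It is the field strength smeared with $w$, exponentiated in the Yang-Mills case. It is natural and additive in $w$, and it vanishes for $w\in\dd\Omega^k_c(M)$. We put
\[
\cC(X)=\cZ+\{\cO_w\},\qquad \Phi(X)=\{\cO_\theta:\dd\theta=0\},
\]
and call $\Phi(X)$ the group of \emph{electric fluxes}. For $v\in\fE(X)$ with $\lin v=[\omega]$ we define
\[
F_v=\dd G\omega,\qquad a(v)=[*\omega]\in H_c^{m-k}(M)\simeq H_k(M).
\]
The form $F_v$ is closed and coclosed, and it has spacelike compact support. The map $a$ is natural and $\ker a=\cC$. We call $v$ an \emph{Aharonov-Bohm observable} if $a(v)\neq0$, which means that $v$ is sensitive to flat fields. For Maxwell $k$-forms $a$ is onto. In the Yang-Mills model its image consists of the classes pairing integrally with $H^1(M;\Z)$ \cite[Proposition 4.3.1]{Ben15}.

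\begin{lemma}\label{lemStructure}
Let $\Sigma$ be a Cauchy hypersurface of $M$.
\begin{enumerate}
\item There are natural isomorphisms $\Phi(X)\simeq H_c^{k+1}(M)\simeq H_q(M)$. Moreover, $F_v=0$ if and only if $v\in\cZ\oplus\Phi(X)$.
\item We have $\tau(\cO_w,v)=(w,F_v)$. If $\varphi\in\Phi(X)\simeq H_q(\Sigma)$ has Poincar\'e dual $x\in H^k_c(\Sigma)$, then $\tau(\varphi,v)=\pm\la x,a(v)\ra$, with a sign depending only on $m$ and $k$.
\item For every morphism $f$ we have $f^*F_{f_*v}=F_v$. In particular, the kernel of $f_*$ is the kernel of $H_q(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lemVan}, and the third from the first and $f^*Gf_*=G$. The first formula in the second statement is Stokes' theorem.

Represent $x$ by a form on $\Sigma$ and pull it back to $M=\R\times\Sigma$. Let $\chi(t)$ be $0$ for $t\leq0$ and $1$ for $t\geq1$. Up to sign, $\varphi$ is represented by $\theta=\dd(\chi x)=\dd((\chi-1)x)$. From $\delta\dd=\Box-\dd\delta$ we obtain $G^+\delta\theta=\chi x$ and $G^-\delta\theta=(\chi-1)x$ modulo exact forms. Therefore $(\delta\theta,G\omega)=-(\omega,G\delta\theta)=-(\omega,x)$.
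\end{proof}

The last statement removes the hypothesis of finite type from \cite[Theorems 3.2.17 and 4.3.13]{Ben15}.

\subsection{Subtheories and local subquotients}

\begin{definition}
A \emph{subtheory} is a subfunctor $\fS$ of $\fE$, consisting of subgroups which contain $\cZ$, that obeys the time-slice axiom. It is \emph{non-trivial} if $\fS(\M)\neq\cZ$, where $\M$ carries the trivial bundle in the Yang-Mills case.

A \emph{local subquotient} is a pair $(\fS,\fQ)$, where $\fS$ is a non-trivial subtheory and $\fQ$ is a subfunctor of $\fS$ with $\tau(\fQ,\fS)=0$, such that $\fS/\fQ$ sends every morphism to an injective map.
\end{definition}

The conditions on $\fQ$ are those of \cite[Definition 3.2.18 and Theorem 3.2.21]{Ben15}, where $\fS=\fE$.

If $m=2k+2$ and $k$ is even, then $*^2=1$ on $(k+1)$-forms. Only in this case we put $\cC^\pm(M)=\{\cO_w:*w=\pm w\}$. These are subtheories. Indeed, the usual proof of the time-slice axiom replaces $w$ by $\Box(\chi Gw)$, with $\chi$ a step function in time, and this operation commutes with $*$. Since $*\dd\delta Gw=\delta\dd G{*w}=-\dd\delta G{*w}$, the elements of $\cC^\pm$ satisfy $*F_v=\mp F_v$. For closed $\theta$ we have $\delta{*\theta}=0$, so $\cO_\theta=\cO_{\theta\pm*\theta}$ and
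\begin{equation}\label{eqChiralFlux}
\Phi\subseteq\cC^\pm .
\end{equation}
We call a non-trivial subtheory \emph{chiral} if $\fS(\M)$ is contained in $\cC^+(\M)$ or in $\cC^-(\M)$.

\section{Subtheories of the observables}\label{secSub}

A subtheory is invariant under the scattering of its elements off perturbations of the metric. We show that this produces every curvature observable. Approximate generation would not suffice, since a dense subgroup could miss all the fluxes.

\subsection{Perturbations of the lapse}

Let $h\in C_c^\infty(\R\times\R^n)$ be supported in $0\leq t\leq1$, with $|h|\leq1/2$. The metric $-(1+h)^2\dd t^2+\dd x^2$ defines a spacetime $\M_h$. Write a $(k+1)$-form as $F=B+(1+h)\,\dd t\wedge E$ with $B$ and $E$ spatial. Then $u=(B,E)$ takes values in $\F=\bigwedge^{k+1}\R^n\oplus\bigwedge^k\R^n$. The components of $\dd F=0$ and $\dd{*F}=0$ which contain $\dd t$ read
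\begin{equation}\label{eqLapse}
\partial_tu=L\big((1+h)u\big),\qquad L(B,E)=(\dd E,-\delta B),
\end{equation}
where $\dd$ and $\delta$ are now the spatial operators. Here $L=\sum_lA_l\partial_l$ with constant symmetric matrices such that $\|\sum_l\xi_lA_l\|\leq|\xi|$. Thus $e^{tL}$ is an isometry of every Sobolev space and propagates supports with speed at most one.

On $\M$ both $H_k$ and $H_q$ vanish. Hence each $v\in V(\M)$ has the form $[\delta w]$ and is determined by $F_v$. We write $u_v$ for the corresponding solution of $\partial_tu=Lu$. Both $F_v=\dd\delta Gw$ and $*F_v=-{*\delta\dd}Gw$ have spacelike compact primitives, so
\begin{equation}\label{eqRange}
u_v(0)\in L\,C_c^\infty(\R^n;\F).
\end{equation}

The regions $t<0$ and $t>1$ include into both $\M$ and $\M_h$ by Cauchy morphisms. Passing from $\M$ to $\M_h$ through the first region and back through the second defines the relative Cauchy evolution $R_h$. It is an automorphism of $V(\M)$ which preserves every subtheory. Let $u$ solve \eqref{eqLapse} with $u(0)=u_v(0)$. By Lemma \ref{lemStructure}(3), $u$ agrees with $u_{R_hv}$ for $t\geq1$. Duhamel's formula gives
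\begin{equation}\label{eqRCE}
u_{R_hv}(0)-u_v(0)=L\int_0^1e^{-tL}(hu)\,\dd t .
\end{equation}

The solution $u$ depends on $h$ with a loss of derivatives, so we cannot invert \eqref{eqRCE} by the implicit function theorem. We perform instead one smoothed Newton step on each of infinitely many consecutive time intervals. Write $B_R$ for the ball of radius $R$ in $\R^n$.

\begin{proposition}\label{prpControl}
Let $\F$ be any Euclidean space and let $L=\sum_lA_l\partial_l$ be as above. Let $u^0=(u^0_1,\dots,u^0_r)$ be smooth solutions of $\partial_tu=Lu$, with compactly supported data, whose values span $\F$ at each point of $[0,1]\times\overline{B}_{R+3}$. Let $\rho\in C_c^\infty(B_R;\F)$. Then there are an integer $K\geq1$ and functions $h_1,\dots,h_r$ as above such that the solutions of
\[
\partial_tu_i=L\big((1+h_i)u_i\big),\qquad u_i(0)=u_i^0(0),
\]
satisfy $\sum_i\int_0^1e^{-tL}(h_iu_i)\,\dd t=\rho/K$.
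\end{proposition}

\begin{proof}
Let $y$ solve $\partial_ty=Ly-\sum_ih_iu_i$ with $y(0)=\rho/K$. We have to achieve $y(1)=0$.

\emph{Notation.} Let $\|\cdot\|_s$ be the norm of $H^s(\R^n)$. Fix an integer $\sigma>n/2+1$; below, $s\geq\sigma$ is an integer. We use Moser's inequalities for products, compositions and commutators \cite[Chapter 13, Section 3]{Tay11}. The Fourier cut-offs $S_N$ satisfy
\[
\|S_Nf\|_{s+b}\leq N^b\|f\|_s,\qquad\|f-S_Nf\|_s\leq N^{-b}\|f\|_{s+b}\qquad(b\geq0).
\]
By the spanning hypothesis, there is a smooth compactly supported map $\Psi:\F^r\to\mathrm{Hom}(\F,\R^r)$ with $\sum_i(\Psi(u)z)_i\,u_i=z$ for all $z\in\F$ and all $u$ in a neighbourhood of $u^0([0,1]\times\overline B_{R+3})$. Choose $\eta>0$ so that perturbations of $u^0(t)$ of $H^\sigma$-norm at most $\eta$ take values in this neighbourhood on $\overline B_{R+3}$.

Put $t_j=1-2^{-j}$, $I_j=[t_j,t_{j+1}]$, $\lambda_j=2^{-j-1}$ and $N_j=N_0^{(3/2)^j}$, where $N_0\geq2$ will be chosen later. Take $\chi_j$ supported in the interior of $I_j$ with integral one. Take $\zeta_j$ equal to one on $B_{R+3t_j+\lambda_j}$ and supported in $B_{R+3t_j+2\lambda_j}$. We may assume that each fixed derivative of $\chi_j$ and $\zeta_j$ grows at most exponentially in $j$.

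\emph{The construction.} Suppose that $h=(h_1,\dots,h_r)$ has been defined up to time $t_j$. Set
\[
\varepsilon_j=\|y(t_j)\|_\sigma,\qquad \mu_j(s)=1+\|y(t_j)\|_s+\|u(t_j)\|_s,
\]
and assume inductively that
\begin{equation}\label{eqInd}
\supp y(t_j)\subseteq\overline B_{R+3t_j},\qquad\varepsilon_j\leq N_j^{-12},\qquad\|u(t_j)-u^0(t_j)\|_\sigma\leq\eta .
\end{equation}
On $I_j$ let $\bar u(t)=e^{(t-t_j)L}u(t_j)$ and $\bar y(t)=e^{(t-t_j)L}y(t_j)$. Define
\[
\kappa=\chi_j\Psi(\bar u)\bar y,\qquad h=\zeta_jS_{N_j}\kappa .
\]
Then $\sum_i\kappa_i\bar u_i=\chi_j\bar y$ and $\zeta_j\kappa=\kappa$. Since $\int\chi_j=1$, Duhamel's formula gives
\begin{equation}\label{eqError}
y(t_{j+1})=\int_{I_j}e^{(t_{j+1}-t)L}\sum_i\big((\kappa_i-h_i)\bar u_i-h_i(u_i-\bar u_i)\big)\,\dd t .
\end{equation}
The support condition in \eqref{eqInd} passes to $j+1$ by finite speed of propagation.

\emph{Estimates for one step.} We write $\lesssim$ for an inequality which holds on $I_j$ up to a factor $C^{j+1}$. The constant $C$ may depend on $s$, but not on $j$, $K$ or $N_0$. Since $\|\bar u\|_\sigma$ is bounded, we have $\|\kappa\|_\sigma\lesssim\varepsilon_j$ and $\|\kappa\|_s\lesssim\mu_j(s)$. Hence
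\[
\|h\|_\sigma\lesssim\varepsilon_j,\quad\|h\|_{\sigma+1}\lesssim N_j\varepsilon_j,\quad\|h\|_{s+1}\lesssim N_j\mu_j(s),\quad\|h-\kappa\|_\sigma\lesssim N_j^{\sigma-s}\mu_j(s).
\]
For large $N_0$, \eqref{eqInd} therefore gives $\|h\|_{\sigma+1}\leq1$ and $|h|\leq1/2$, uniformly in $j$. Symmetry of the $A_l$ and the commutator inequality give the energy estimate
\[
\tfrac{\dd}{\dd t}\|u\|_s\leq C_s\big(\|h\|_\sigma\|u\|_s+\|h\|_{s+1}\|u\|_\sigma\big).
\]
The case $s=\sigma$ bounds $\|u\|_\sigma$ on $I_j$. The general case then gives $\|u\|_s\lesssim N_j\mu_j(s)$. By Duhamel's formula,
\[
D_j:=\sup_{I_j}\|u-\bar u\|_\sigma\lesssim\sup_{I_j}\|h\|_{\sigma+1}\|u\|_{\sigma+1}\lesssim N_j^2\,\varepsilon_j\,\mu_j(\sigma+1).
\]
Inserting these bounds in \eqref{eqError}, we obtain
\[
\mu_{j+1}(s)\lesssim N_j\mu_j(s),\qquad\varepsilon_{j+1}\lesssim N_j^{\sigma-s}\mu_j(s)+\varepsilon_jD_j .
\]

\emph{Closing the induction.} We have $N_0\cdots N_{j-1}\leq N_j^2$, and $C^{(j+1)(j+2)/2}/N_j$ is bounded uniformly in $j$ and $N_0\geq2$. Also $\mu_0(s)$ is bounded uniformly in $K$. Hence there are constants $C$ and $C_s$, independent of $j$, $K$ and $N_0$, with
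\begin{equation}\label{eqRec}
\mu_j(s)\leq C_sN_j^3,\qquad D_j\leq CN_j^5\varepsilon_j,\qquad\varepsilon_{j+1}\leq CN_j^5\varepsilon_j^2+C_sN_j^{\sigma+3-s}.
\end{equation}
Take $s=\sigma+22$. For large $N_0$ we get $\varepsilon_{j+1}\leq(C+C_s)N_j^{-19}\leq N_{j+1}^{-12}$. Moreover
\[
\|u(t_{j+1})-u^0(t_{j+1})\|_\sigma\leq\sum_{l\leq j}D_l\leq C\sum_{l\geq0}N_l^{-7}\leq\eta .
\]
Fix such an $N_0$, and then choose $K$ with $\varepsilon_0\leq N_0^{-12}$. Now \eqref{eqInd} holds for all $j$.

\emph{Smoothness at $t=1$.} Suppose that $\varepsilon_j=O(N_j^{-\alpha})$ with $\alpha\geq12$. Then \eqref{eqRec}, with $s$ large, gives $\varepsilon_{j+1}=O(N_j^{5-2\alpha})=O(N_{j+1}^{-\alpha-2/3})$. Thus $\varepsilon_j$ decays faster than every power of $N_j$. The same holds for each $\|y(t_j)\|_s\leq(\varepsilon_j\mu_j(2s))^{1/2}$.

Time derivatives of $\bar u$ and $\bar y$ are given by powers of $L$. So $\|\partial_t^bh\|_s$ is bounded on $I_j$ by $\|y(t_j)\|_{s+b}$ times a polynomial in $\mu_j(s+b)$ and an exponential in $j$. All derivatives of $h$ therefore tend uniformly to zero as $t\to1$, and $h$ extends smoothly by zero. Consequently $u$ and $y$ are smooth on $[0,1]$, and $y(1)=\lim_jy(t_j)=0$.
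\end{proof}

\subsection{Subtheories contain the curvature observables}

\begin{theorem}\label{thmRigid}
Let $\fS$ be a non-trivial subtheory of either model. If $\fS$ is not chiral, then $\cC\subseteq\fS$. If it is chiral, then $\fS(\M)=\cC^\pm(\M)$ and $\cC^\pm\subseteq\fS$ for one of the two signs. In all cases $\Phi\subseteq\fS$.
\end{theorem}

\begin{proof}
In the Yang-Mills case, the linear parts of $\fS$ on trivial bundles form a subtheory for Maxwell $1$-forms. So in both models $S=\lin\fS(\M)$ is a non-zero subgroup of $V(\M)$. It is invariant under all $R_h$ and under the connected Poincar\'e group.

Let $\F'\subseteq\F\simeq\bigwedge^{k+1}\R^m$ be the span of the values of the $F_v$, $v\in S$. It is non-zero and Lorentz invariant. The complexification of $\bigwedge^{k+1}\R^m$ is irreducible unless $m=2k+2$, in which case it is the sum of two inequivalent irreducible eigenspaces of $*$ \cite[Theorems 19.2 and 19.14]{FH91}. These eigenspaces are real for even $k$ and complex conjugate for odd $k$. Hence $\F'=\F$ if $\fS$ is not chiral, and otherwise $\F'$ is an eigenspace of $*$. The Hodge star exchanges the two Maxwell equations, so it commutes with $L$. In either case $L$ acts on $\F'$-valued functions.

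Let $\rho\in C^\infty_c(B_R;\F')$. By translation invariance and compactness, there are $v_1,\dots,v_r\in S$ such that the $u_{v_i}$ span $\F'$ at each point of $[0,1]\times\overline B_{R+3}$. Apply Proposition \ref{prpControl} with $\F'$ in place of $\F$. By \eqref{eqRCE}, the element
\[
v=K\sum_i(R_{h_i}v_i-v_i)\in S
\]
has $u_v(0)=L\rho$. In view of \eqref{eqRange}, $S$ consists of all $v$ such that $F_v$ takes values in $\F'$. So $S$ is $V(\M)$ or $\cC^\pm(\M)$.

By (G2) and the time-slice axiom, the same holds on every diamond, and bundles over diamonds are trivial. A partition of unity writes any $w\in\Omega^{k+1}_c(M)$ as a finite sum of forms supported in diamonds, and it preserves the condition $*w=\pm w$. This proves the inclusions of $\cC$ and $\cC^\pm$. The last claim follows from \eqref{eqChiralFlux}.
\end{proof}

\section{Covariant classical field theory}\label{secClass}

\subsection{Electric fluxes and characteristic classes}

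Let $\sP$ be the real graded polynomial algebra on the Pontryagin classes $p_1,p_2,\dots$, together with the Chern class $c_1$ in the Yang-Mills case. Let $T$ be the dual of its part $\sP^q$ of degree $q$. Evaluating characteristic classes on cycles defines a map
\[
\nu:\Phi(X)\simeq H_q(M)\longrightarrow T
\]
with $\nu\circ f_*=\nu$ for all morphisms $f$. For Maxwell $k$-forms, $T\neq0$ exactly when $4$ divides $q$. In the Yang-Mills model, $T\neq0$ exactly when $m$ is even.

We use the following theorem \cite{Tho54}, \cite[Sections 14 and 17]{CF64}. If $Y$ is a CW complex with finitely many cells in each dimension, then characteristic numbers give an isomorphism
\begin{equation}\label{eqThom}
\Omega^{SO}_d(Y)\otimes\Q\simeq\mathrm{Hom}\Big(\big(\Q[p_1,p_2,\dots]\otimes H^*(Y;\Q)\big)^d,\,\Q\Big).
\end{equation}
We apply it to $K(\Z,k)$, to $\mathbb{C}P^\infty$, to their product and to a point. The rational cohomology ring of $K(\Z,k)$ is generated by its fundamental class.

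Call a family of subgroups $\cK(X)\subseteq\cZ\oplus\Phi(X)$ \emph{stable} if
\begin{equation}\label{eqStable}
z\in\cK(X)\iff f_*z\in\cK(X')
\end{equation}
for all morphisms $f:X\to X'$ and all $z\in\cZ\oplus\Phi(X)$. In the rest of this section, $n$-manifolds are oriented. In the Yang-Mills case they carry a bundle, and embeddings and bordisms are understood to respect it.

\begin{lemma}\label{lemDescent}
Let $\cK$ be a stable family.
\begin{enumerate}
\item It induces subgroups $\cK(\Sigma)\subseteq\cZ\oplus H_q(\Sigma)$ for $n$-manifolds $\Sigma$, which are connected in the connected setting. These satisfy \eqref{eqStable} for orientation preserving open embeddings.
\item Finitely many classes $z_i\in\cZ\oplus H_q(\Sigma_i)$ can be replaced by classes on one closed connected manifold, without changing their $\cZ$-components, the values of $\nu$, or their membership in $\cK$.
\end{enumerate}
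\end{lemma}

\begin{proof}
By (G1) and (G2), $\cK(\Sigma)$ does not depend on the spacetime having $\Sigma$ as a Cauchy hypersurface. By (G3), open embeddings are induced by morphisms. This proves the first claim.

Since $q<n$, each $z_i$ comes from the interior of a compact $n$-dimensional submanifold $W_i\subseteq\Sigma_i$ without closed components. We can take $W_i$ connected if $\Sigma_i$ is. Form the connected sum of all components of the doubles of the $W_i$, working in the mirror halves. The bundles extend, since each double retracts onto $W_i$. Now apply \eqref{eqStable} to the two embeddings of the interior of each $W_i$.
\end{proof}

From now on we identify $H_q(\Sigma)$ with $H_c^k(\Sigma)$.

\begin{lemma}\label{lemBordism}
Let $\cK$ be a stable family, $\Sigma$ a closed connected $n$-manifold and $x\in H^k(\Sigma;\Z)$. If $(\Sigma,x)$ is null-bordant, then the real class of $x$ lies in $\cK(\Sigma)$.
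\end{lemma}

\begin{proof}
Remove a ball from a connected null-bordism. This gives a bordism $Y$ from $S^n$ to $\Sigma$, with a closed $k$-form $\xi$ which restricts to a representative of $x$. By \cite[Theorems 4.8 and 8.1]{Mil65}, there is a Morse function $g:Y\to[0,1]$ with $g^{-1}(0)=S^n$ and $g^{-1}(1)=\Sigma$ that has no critical points of index $0$ or $n+1$, and whose critical values are distinct and ordered by index.

Let $\Sigma_t$ be $g^{-1}(t)$ with its critical point, if any, removed. Each $\Sigma_t$ is connected. Indeed, we can reach it from $S^n$ through critical points of index at most $n-1$, or from $\Sigma$ through critical points of index $n$. Either way, only spheres of codimension at least two are removed.

Since $k\geq1$, we can subtract an exact form from $\xi$ so that it vanishes near the critical points. Then $\xi$ defines classes $x_t\in H^k_c(\Sigma_t)$. Fix $t_0$, and choose a connected relatively compact open set $U\subseteq\Sigma_{t_0}$ containing $\Sigma_{t_0}\cap\supp\xi$. For $t$ near $t_0$, the flow of $\nabla g/|\nabla g|^2$ gives open embeddings $\iota_t:U\to\Sigma_t$, which lift to the bundles. As $\supp\xi$ is compact, their images contain $\Sigma_t\cap\supp\xi$, and the forms $\iota_t^*\xi$ are supported in a fixed compact subset of $U$. By homotopy invariance, $[\iota_t^*\xi]\in H^k_c(U)$ does not depend on $t$, and its push-forward is $x_t$.

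By \eqref{eqStable}, the property $x_t\in\cK(\Sigma_t)$ is therefore locally constant in $t$. It holds at $t=0$, because $H^k(S^n)=0$. Hence it holds at $t=1$.
\end{proof}

Bordism also sees the characteristic numbers which are non-linear in $x$. Linearity of $\cK$ allows us to eliminate them.

\begin{proposition}\label{prpFlux}
The family $\ker\nu$ is the smallest stable family of vector subspaces of $\Phi$.
\end{proposition}

\begin{proof}
It is stable because $\nu\circ f_*=\nu$. Let $\cK$ be another stable family of vector subspaces and let $\nu(x)=0$. By Lemma \ref{lemDescent}, we may assume that $x\in H^k(\Sigma)$ with $\Sigma$ closed and connected. The map $\nu$ is defined over $\Q$, so we may also assume that $x$ is integral.

By Vandermonde's determinant, there are integers $b_0,\dots,b_n$ with
\[
\sum_lb_l\,l^j=0\quad(0\leq j\leq n,\ j\neq1),\qquad\sum_lb_l\,l\neq0,
\]
where $0^0=1$. For each $l$ take $|b_l|$ copies of $\Sigma$, with the orientation reversed if $b_l<0$. Index all these copies by $i\in I$, and let $\epsilon_i=\pm1$ be the orientation and $l_i$ the label of the $i$-th copy. Both orientations occur equally often, because $\sum_lb_l=0$.

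Let $\Sigma^\#$ be the connected sum of the copies. For $\lambda\in\R^I$, let $x_\lambda\in H^k(\Sigma^\#)=\bigoplus_iH^k(\Sigma)$ have components $\lambda_ix$. The set
\[
U=\{\lambda\in\R^I:x_\lambda\in\cK(\Sigma^\#)\}
\]
is a vector subspace. For $\lambda\in\Z^I$, the pair $(\Sigma^\#,x_\lambda)$ is bordant to the disjoint union of its summands. Its characteristic numbers are
\[
\Big(\sum_i\epsilon_i\lambda_i^j\Big)\int_\Sigma x^j\,p,\qquad j\geq0,\quad p\in\sP .
\]
For $\lambda=(l_i)$ they all vanish: for $j=1$ since $\nu(x)=0$, and for $j\neq1$ by the choice of the $b_l$. By \eqref{eqThom}, the bordism class is torsion. After multiplying all $b_l$ by a positive integer, it is zero. Lemma \ref{lemBordism} then gives $(l_i)\in U$.

Next, let $\lambda=e_i+e_{i'}$ be the sum of two basis vectors with $\epsilon_i=-\epsilon_{i'}$. The summands now cancel in pairs, so $\lambda\in U$ by Lemma \ref{lemBordism}. These vectors span the hyperplane $\sum_i\epsilon_i\lambda_i=0$, which does not contain $(l_i)$. Hence $U=\R^I$.

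In particular $e_i\in U$ for some $i$ with $\epsilon_i=1$. The class $x$ comes from the complement of finitely many balls in $\Sigma$, and this complement embeds both in $\Sigma$ and as the $i$-th summand of $\Sigma^\#$. By \eqref{eqStable}, $x\in\cK(\Sigma)$.
\end{proof}

\subsection{Classification of the local subquotients}

\begin{definition}
An object $X$ is \emph{tame} if its Cauchy hypersurfaces are diffeomorphic to the interior of a compact manifold, with possibly empty boundary. It is \emph{exceptional} if we are in the connected setting, $T\neq0$, and its Cauchy hypersurfaces are compact.
\end{definition}

In the setting of \cite{Ben15} no object is exceptional.

\begin{lemma}\label{lemDouble}
Let $X$ be tame and not exceptional. After replacing $X$ along a chain of Cauchy morphisms, there is a morphism $f:X\to X'$ with the following property. For each $y\in H^k(M)$ there is a flux $\varphi_y\in\Phi(X')$ with $\nu(\varphi_y)=0$ and
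\[
\tau(\varphi_y,f_*v)=\la y,a(v)\ra\qquad\text{for all }v\in\fE(X).
\]
\end{lemma}

\begin{proof}
If the Cauchy hypersurface $\Sigma$ is compact and $T=0$, take $f=\mathrm{id}$ and use Lemma \ref{lemStructure}(2).

Otherwise let $\Sigma$ be the interior of $W$, and let $\Sigma'$ be the double of $W$. In the connected setting $\partial W\neq\emptyset$, so $\Sigma'$ is connected. Pull back the bundle along the retraction $r:\Sigma'\to W$. Then (G2) and (G3) provide $f$. The reflection of $\Sigma'$ reverses the orientation and fixes $r^*y$ and all classes in $\sP$. Therefore $\nu(r^*y)=0$. By Lemma \ref{lemStructure}(2) we can take $\varphi_y=\pm r^*y$.
\end{proof}

\begin{theorem}\label{thmMain}
Let $m\geq3$ and $k\in\{1,\dots,m-2\}$, with $k=1$ for the Yang-Mills model.
\begin{enumerate}
\item For every local subquotient $(\fS,\fQ)$, we have $\ker\nu\subseteq\fQ$.
\item If $X$ is tame and not exceptional, then $\fS(X)$ contains no Aharonov-Bohm observable. If $X$ is exceptional, then every class in $a(\fS(X))$ is Poincar\'e dual, in a Cauchy hypersurface, to a characteristic class in $\sP^q$.
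\item The local subquotients with $\fS$ not chiral are exactly the pairs
\[
\fS=a^{-1}(\cA),\qquad\fQ(X)=\{(z,\varphi)\in\cZ\oplus\Phi(X):(z,\nu(\varphi))\in\Gamma\}.
\]
Here $\Gamma$ is a subgroup of $\cZ\oplus T$, and $\cA$ is a subfunctor of $a(\fE)\subseteq H_k$ obeying the time-slice axiom. They are subject only to the condition that each class in $\cA(X)$ has intersection number zero, in a Cauchy hypersurface, with each flux $\varphi$ occurring in $\fQ(X)$. The pair $(\cA,\Gamma)$ is unique.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thmRigid}, $\Phi\subseteq\fS$. Locality of $\fS/\fQ$ then shows that the vector spaces $\{\varphi\in\Phi(X):\R\varphi\subseteq\fQ(X)\}$ form a stable family. Apply Proposition \ref{prpFlux}.

(2) Let $v\in\fS(X)$, with $X$ tame and not exceptional. By the time-slice axiom we may use Lemma \ref{lemDouble}. Since $\varphi_y\in\fQ(X')$ and $f_*v\in\fS(X')$, we get $\la y,a(v)\ra=0$ for all $y$. So $a(v)=0$.

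If $X$ is exceptional, then $a(v)$ annihilates $\ker\nu\subseteq H^k(\Sigma)$ by (1) and Lemma \ref{lemStructure}(2). It is therefore one of the functionals $x\mapsto\int_\Sigma x\,p$ with $p\in\sP^q$.

(3) By Theorem \ref{thmRigid}, $\fS$ contains $\cC=\ker a$. Hence $\fS=a^{-1}(\cA)$ with $\cA=a(\fS)$. From $\tau(\fQ,\cC)=0$ and Lemma \ref{lemStructure} we obtain $\fQ\subseteq\cZ\oplus\Phi$. So $\fQ$ is a stable family.

Let $\Gamma$ be the union over all $X$ of the images of $\fQ(X)$ under $\mathrm{id}\oplus\nu$. By Lemma \ref{lemDescent}, any two classes can be moved to a common manifold, where they can be added. Thus $\Gamma$ is a subgroup. For the same reason, a class with the same image as an element of $\fQ$ differs from that element, on a common manifold, by a class in $\ker\nu\subseteq\fQ$. So it lies in $\fQ$. This proves the formula for $\fQ$. By Lemma \ref{lemStructure}(2), the condition on intersection numbers is equivalent to $\tau(\fQ,\fS)=0$.

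Conversely, such a pair $(\cA,\Gamma)$ defines a non-trivial, non-chiral subtheory $\fS$ and a subfunctor $\fQ$ with $\tau(\fQ,\fS)=0$. If $f_*v\in\fQ(X')$, then $v\in\cZ\oplus\Phi(X)$ by Lemma \ref{lemStructure}. Hence $v\in\fQ(X)$, because $\nu\circ f_*=\nu$. So $\fS/\fQ$ is local.

Uniqueness of $\cA$ is clear. By \eqref{eqThom}, the vectors $\nu([Y])$ span $T$, where $Y$ runs over closed oriented $q$-manifolds, with a bundle in the Yang-Mills case, and $[Y]\in H_q(Y\times\R^k)$. By Lemma \ref{lemDescent}, $\nu$ is then onto for some object. So $\fQ$ determines $\Gamma$.
\end{proof}

The full theory has an Aharonov-Bohm observable over the tame Cauchy hypersurface $S^k\times\R^q$. So the case $\fS=\fE$ of (2) is the classical no-go theorem of \cite{Ben15,BDHS14}.

\begin{corollary}\label{corUnique}
Consider Maxwell $k$-forms with $m-k-1$ not divisible by $4$, for instance $m=4$ and $k=1$. On tame spacetimes, every non-chiral local subquotient equals the reduced theory $\cC/\Phi$. The same holds, up to the constants, for the Yang-Mills model with $m$ odd.
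\end{corollary}

\begin{proof}
Here $T=0$, so $\ker\nu=\Phi$ and no object is exceptional.
\end{proof}

The following examples show that the restrictions in Theorem \ref{thmMain}(2) and Corollary \ref{corUnique} are needed.

\begin{example}[Characteristic fluxes]\label{exaWitten}
Let $T\neq0$. The choice $\Gamma=0$, $\cA=0$ gives a locally covariant theory in which some electric fluxes survive. For the Yang-Mills model with $m=4$ we have $T=\R$. The flux through a closed surface $\varphi$ is then $\la c_1,\varphi\ra\,\vartheta$ for a single central observable $\vartheta$. This proportionality of electric and magnetic charge is the one familiar from the Witten effect \cite{Wit79}. By Theorem \ref{thmMain}(1), locality permits no other electric charges.

In the connected setting, keep $\Gamma=0$. For compact Cauchy hypersurfaces, let $\cA(X)$ consist of the classes in $a(\fE(X))$ dual to $\sP^q$, and put $\cA(X)=0$ otherwise. This is a subfunctor by (G4), and its intersection with $\ker\nu$ vanishes. It is non-zero over $\mathbb{C}P^{q/2}\times S^k$, equipped with the hyperplane bundle in the Yang-Mills case. So exceptional objects do carry Aharonov-Bohm observables.
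\end{example}

\begin{example}[Wild Cauchy hypersurfaces]\label{exaWild}
Let $\cA(X)$ consist of the classes in $H_k(M)$ annihilated by $H^k(M;\Z)$, and let $\Gamma=0\oplus T$. Integral classes span $H^k_c(\Sigma)$, so all intersection numbers vanish and we obtain a local subquotient. In the Yang-Mills model it consists of the exponentials of the gauge invariant affine functionals of \cite[Section 4.2]{Ben15}, modulo fluxes. Its locality was known for spacetimes of finite type \cite[Theorem 4.2.22]{Ben15}.

Now let $k=1$ and $m\geq4$, and let $\Sigma$ be the product of $\R^{n-3}$ with the complement of the dyadic solenoid in $S^3$. Then $H_1(\Sigma;\Z)=\Z[1/2]$, so $H^1(\Sigma;\Z)=0$ and $\cA(X)=H_1(\Sigma)=\R$. This local theory has Aharonov-Bohm observables over $\Sigma$.
\end{example}

\section{Covariant quantum field theory}\label{secQuant}

Let $\fA(X)$ be the Weyl $C^*$-algebra of $\fE(X)$ \cite[Section 2.5]{Ben15}. It is the universal $C^*$-algebra generated by unitaries $\sW(v)$ with $\sW(v)\sW(v')=e^{-i\tau(v,v')/2}\sW(v+v')$. Let $\fA_\cC(X)$ be the closed span of the $\sW(v)$ with $v\in\cC(X)$.

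Each $y\in H^k(M)$ defines an automorphism by $\alpha_y\sW(v)=e^{i\la y,a(v)\ra}\sW(v)$. On finite linear combinations of generators, let $\Pi$ delete the terms with $a(v)\neq0$. For such a combination $b$ and generic $y$, the Ces\`aro means of $\alpha_{ly}b$, $l=1,2,\dots$, converge to $\Pi b$. Hence $\Pi$ extends to a contractive projection of $\fA(X)$ onto $\fA_\cC(X)$. For every $b\in\fA(X)$, the element $\Pi b$ lies in the closed convex hull of the $\alpha_yb$.

\begin{theorem}\label{thmQuantum}
Let $\fB$ be a subfunctor of $\fA$, consisting of unital $C^*$-subalgebras, which obeys the time-slice axiom and contains $\sW(\cZ)$. Assume that $\fB(\M)$ contains one generator $\sW(v)$ with $F_v\neq0$. If $m=2k+2$ with $k$ even, assume also that $*F_v\neq\pm F_v$. Let $\fI$ be a subfunctor of $\fB$, consisting of closed two-sided ideals, such that $\fB/\fI$ sends every morphism to an injective map. Let $X$ be tame and not exceptional.
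\begin{enumerate}
\item On all objects, $\fA_\cC\subseteq\fB$ and $\sW(\varphi)-1\in\fI$ for every $\varphi\in\ker\nu$.
\item We have $b-\Pi b\in\fI(X)$ for all $b\in\fB(X)$. Thus $\fB(X)/\fI(X)$ is generated by curvature observables and constants.
\item If $\fB(X)$ contains the Weyl generator of an Aharonov-Bohm observable, then $\fB/\fI$ is zero on every object. This applies in particular to $\fB=\fA$.
\item For Maxwell $k$-forms with $m-k-1$ not divisible by $4$, either $\fB/\fI$ is zero on every spacetime, or on tame spacetimes it is naturally isomorphic to the Weyl algebra of the reduced theory.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The groups $\{v:\sW(v)\in\fB(X)\}$ form a non-trivial, non-chiral subtheory. So $\fA_\cC\subseteq\fB$ by Theorem \ref{thmRigid}. Since $\tau$ vanishes on $\Phi$, the sets
\[
\{\varphi\in\Phi(X):\sW(t\varphi)-1\in\fI(X)\text{ for all }t\in\R\}
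\]
are vector spaces. By locality they form a stable family. Apply Proposition \ref{prpFlux}.

(2) We may use the morphism $f:X\to X'$ of Lemma \ref{lemDouble}. For $b\in\fB(X)$, the Weyl relations give
\[
\fA(f)(\alpha_yb)=\sW(\varphi_y)^*\,\fA(f)(b)\,\sW(\varphi_y).
\]
By (1), the right-hand side is congruent to $\fA(f)(b)$ modulo $\fI(X')$. This ideal is closed and convex, so $\fA(f)(b-\Pi b)\in\fI(X')$. Now $b-\Pi b\in\fB(X)$ by (1), and locality gives $b-\Pi b\in\fI(X)$.

(3) If $a(v)\neq0$, then $\Pi\sW(v)=0$. By (2), $\fI(X)$ contains a unitary, and hence the unit. Whenever $1\in\fI$ on one object, the same holds on a diamond in it by locality. It then holds on all diamonds by (G2), and on all objects by functoriality.

(4) Here $\ker\nu=\Phi$. By (1) and (2), $\fB(M)/\fI(M)$ is a quotient of the Weyl algebra of $\cC(M)/\Phi(M)$, naturally in $M$. This vector space is symplectic by Lemma \ref{lemStructure}, so its Weyl algebra is simple \cite[Section 4.2]{BGP07}. If the quotient is zero on one spacetime, it is zero on all of them, as in (3).
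\end{proof}

\begin{remark}[The degree $k=m-1$]\label{remTop}
Let $m\geq2$ and $k=m-1$. Then $q=0$, $T=\R$ and $V(\M)=\Phi(\M)=\R$, and $\nu$ adds up the coefficients of a $0$-cycle. Assume that the subtheory contains all observables on $\M$. For Maxwell forms this is automatic if it is non-trivial and consists of vector spaces. The last paragraph of the proof of Theorem \ref{thmRigid} then gives $\cC\subseteq\fS$.

Every class in $H_0(\Sigma)$ is carried by finitely many balls, and these embed in $\R^n$, where $\nu$ is injective. So $\R^n$ can replace the closed manifold in Lemma \ref{lemDescent}(2), and Proposition \ref{prpFlux} is immediate. The remaining proofs are unchanged. Hence Theorem \ref{thmMain} and Theorem \ref{thmQuantum}(1)--(3) hold in this degree as well.
\end{remark}

\section{Concluding remarks}

The thesis \cite{Ben15} presents one choice of observables which admits a local quotient but misses the Aharonov-Bohm effect, and one which detects the effect but admits no local quotient. On tame spacetimes and at the classical level, this dichotomy holds for every non-trivial choice compatible with the time-slice axiom, apart from the exceptional objects of the connected setting. The electric charges compatible with locality are those given by characteristic classes.

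Two questions on subquotients remain open. For chiral subtheories we have determined the observables on Minkowski spacetime and proved parts (1) and (2) of Theorem \ref{thmMain}, but we have not listed all their subquotients. In the quantum theory, our argument needs one Weyl generator in $\fB(\M)$, so it does not cover subtheories such as the even part of $\fA$. We have also not addressed whether dynamical charged matter restores locality, as suggested in \cite{SDH14,Ben15}.

\end{document}
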